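# The Limits of Order Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller approaches buyers with independent values one at a time, in an order of her choice, and must fix each buyer's quantity on the spot. For a single item, it was recently proved that she can secure the Hill–Kertz fraction 0.7454… of the offline optimum, exactly as if the values were identically distributed. We show that this theorem does not extend to polymatroids. In capacitated supply networks, the optimal guarantee lies between 0.635 and 0.728, so it is neither 1 − 1/e nor the Hill–Kertz constant. The upper bound allows adaptive orders and rerouting of past sales, and it also applies to the revenue of sequential mechanisms. In large markets, we further show that order selection has no worst-case value: the optimal guarantees under chosen and random orders both equal that of a single supplier facing Poisson demand.

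**Keywords:** Prophet inequalities, order selection, polymatroids.

## 1 Introduction

Prophet inequalities measure how much a decision maker loses by acting before all values are known. Their sharp constants often survive the passage from one item to much richer constraints. Under an adversarial order, for example, the constant 1/2 holds for matroids (Kleinberg and Weinberg, 2012) and for polymatroids (Dütting and Kleinberg, 2015). When the decision maker chooses the order, the sharp single-item constant has only just been found. Peng and Tang (2026), Singhal (2026) and Li (2026) show that it equals the constant $\Gamma^*\approx 0.7454$ for identically distributed values. This paper asks whether that constant also survives the passage to polymatroids, and shows that it does not.

We work with a simple class of polymatroids. A seller controls several suppliers of one good. Each supplier has a limited stock, and each link from a supplier to a buyer has a limited capacity. The seller approaches the buyers one by one, learns a buyer's value per unit, and commits to a quantity. She is compared with a prophet who sees all values in advance.

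Theorem 1 contains our main result. There are networks in which no strategy earns 0.728 of the prophet's payoff, even though the seller may adapt the order to what she has seen. To our knowledge, $\Gamma^*$ was the best known upper bound for order selection on polymatroids. The theorem also gives a strategy that earns 0.635 in every network, which exceeds $1-1/e\approx0.6321$. We do not determine the exact constant.

The loss arises because all suppliers share one order. With a single supplier, the seller would first approach the buyers who rarely want the good but value it highly. In a network, the same buyer can play that role for one supplier and be a routine customer of another. We construct networks in which every order looks almost uniformly random to almost every supplier.

As an application, Proposition 1 shows that sequential mechanisms cannot guarantee 0.728 of the optimal revenue in these networks, even with menus. In Section 4, we take the argument further. Theorem 2 shows that, when each buyer is unlikely to want the good, choosing the order is worthless in the worst case, whatever link capacities are allowed.

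### 1.1 Related Literature

The constant $\Gamma^*$ is due to Hill and Kertz (1982) and Kertz (1986); see also Correa, Foncea, Hoeksma, Oosterwijk and Vredeveld (2021). Hill (1983) introduced order selection. Peng and Tang (2022) and Bubna and Chiplunkar (2023) obtained guarantees near 0.725 before the three papers cited above reached $\Gamma^*$. Liu et al. (2021) show that even a random order approaches $\Gamma^*$ for one item when each value is rarely positive. Our upper bound holds under that same assumption.

Beyond one item, Chawla et al. (2010) and Yan (2011) study sequential pricing on matroids, where the latter obtains $1-1/e$. Beyhaghi et al. (2021) improve on this for position auctions. For matroids under a random order, Ehsani et al. (2018) obtain $1-1/e$, and Esfandiari and Hajiaghayi (2026) obtain 0.6767 for identically distributed values. Our networks are not matroids, and we make no claim about the matroid constant.

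Two parts of our proof adapt ideas from the random-order literature. Our hard one-supplier example builds on that of Correa, Saona and Ziliotto (2021), which combines one deterministic value with rare large values. We replace the deterministic value by a stream of small orders, and we add an intermediate value as in Bubna and Chiplunkar (2023) and Giambartolomei et al. (2023). Our lower bound uses the falling thresholds and revenue–surplus accounting of Ehsani et al. (2018), with a case distinction in the spirit of Azar et al. (2018). The earlier hard examples rely on the order being random. Our main contribution is a construction that takes control of the order away from the seller.

Section 2 sets up the model, Section 3 states the main theorem, Section 4 treats large markets, and Section 5 concludes. The proofs are in Appendices A, B and C.

## 2 Model

There is a finite set $N$ of *buyers*. Buyer $i$ has a value $X_i\ge0$ per unit. The values are independent, and their distributions are known and have finite support.

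There is also a finite set of *suppliers*. Supplier $j$ has stock $c_j>0$ and can send at most $c_jd_{ij}$ to buyer $i$, where $d_{ij}\in[0,1]$ is the *share* of the link. A vector $z\in\mathbb R_+^N$ is *feasible* if $z_i=\sum_j z_{ij}$ for some flows with $0\le z_{ij}\le c_jd_{ij}$ and $\sum_i z_{ij}\le c_j$. By the max-flow min-cut theorem, the feasible vectors form the polymatroid with rank function
$$f(I)=\sum_j c_j\min\Big\{1,\sum_{i\in I}d_{ij}\Big\},\qquad I\subseteq N.$$

A network together with the value distributions is a *market*. It is *$\varepsilon$-small* if $\Pr(X_i>0)\le\varepsilon$ for every $i$. It has *shares in* $S\subseteq(0,1]$ if every nonzero $d_{ij}$ belongs to $S$.

A *strategy* repeatedly selects a buyer $i$ who has not yet been approached, observes $X_i$, and fixes $z_i$. Both decisions may be random and may depend on all past observations. The final vector $z$ must be feasible, and the payoff is $\mathbb E\sum_iX_iz_i$. The seller commits only to quantities, so she may choose the flows at the end. In a *random-order strategy*, the next buyer is always drawn uniformly from those remaining.

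### 2.1 Two Benchmarks

The first benchmark is the prophet's payoff, $\mathrm{OPT}=\mathbb E\max_z\sum_iX_iz_i$. The prophet lets each supplier serve its buyers in decreasing order of value. Hence
$$\mathrm{OPT}=\sum_jc_j\int_0^\infty\mathbb E\min\Big\{1,\sum_{i:X_i>x}d_{ij}\Big\}\,dx.\tag{1}$$
We consider only markets with $\mathrm{OPT}>0$.

The second benchmark is a *Poisson problem*. There is one supplier with stock 1 and a finite nonempty set $A$ of *types*. Orders of type $a$ arrive during $[0,1]$ according to an independent Poisson process of rate $\lambda_a>0$. Such an order has value $v_a>0$ per unit and size $d_a\in(0,1]$, and it may be filled in part. Let $P$ be the prophet's payoff in this problem. For $U\in C[0,1]$, define
$$H_aU(y)=\max_{0\le q\le\min\{d_a,y\}}\big\{v_aq+U(y-q)-U(y)\big\}.$$
The optimal online payoff $V_s(y)$ with stock $y$ and remaining time $s$ solves the Bellman equation
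$$\partial_sV_s=\sum_a\lambda_aH_aV_s,\qquad V_0=0.\tag{2}$$
For nonempty $S\subseteq(0,1]$, let $\gamma(S)$ be the infimum of $V_1(1)/P$ over all Poisson problems with sizes in $S$.

## 3 Order Selection in Networks

**Theorem 1.**

(i) *In every market, some random-order strategy earns at least $0.635\cdot\mathrm{OPT}$.*

(ii) *There is an integer $r$ such that, for every $\varepsilon\in(0,1)$, there is an $\varepsilon$-small market with shares in $\{1/r,1\}$ in which every strategy earns less than $0.728\cdot\mathrm{OPT}$.*

The strategy in part (i) runs each supplier separately and never reroutes a sale. The networks in part (ii) can be scaled to have integer capacities. The prophet's greedy allocation is then integral, so the upper bound also covers indivisible units.

To see where the loss comes from, consider one supplier with two kinds of customers. *Retail* orders are tiny, have value $\alpha<1$, and total about one unit. *Rare* orders ask for the whole stock, almost never occur, and contribute 1 to the prophet's payoff. The prophet earns about $1+\alpha$.

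Suppose both kinds arrive evenly over time. A unit sold at retail with time $s$ remaining forgoes $s$ in expected rare sales. The seller therefore earns about $1+\int_0^\alpha(\alpha-s)\,ds=1+\alpha^2/2$. At $\alpha=\sqrt3-1$, the ratio is $\sqrt3-1\approx0.732$. A third kind of order lowers it below 0.728.

Order selection removes the loss in this example, since the seller can approach the rare customers first. To prevent this, we give each buyer a role in each of $K$ *layers* of suppliers, with all combinations of roles equally frequent. A buyer's roles in different layers are then independent coordinates. By Bessel's inequality, no order can be noticeably correlated with more than a few of them.

Two difficulties remain. A buyer has a single value, which all layers see, and the seller can move a sale from one layer to another. We resolve both by separating scales. Higher layers have much larger stock *per supplier* but much smaller *total* stock. The buyers who are active in a given layer can then draw little from lower layers, whose links are thin, and little from higher layers, whose total stock is small. Appendix A gives the details.

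### 3.1 Sequential Mechanisms

Suppose now that valuations are private and utilities are quasilinear. A mechanism is *sequential* if it approaches each buyer once, in a possibly adaptive order, and fixes that buyer's quantity before approaching the next. Posted prices and menus of price–quantity pairs are examples. We require Bayesian incentive compatibility and interim individual rationality.

**Proposition 1.** *There are a network and independent valuations with concave revenue curves for which every sequential mechanism earns less than $0.728$ times the optimal revenue.*

Thus the bound is a cost of deciding sequentially. Richer offers do not avoid it.

## 4 Extension to Large Markets

The construction behind Theorem 1 accepts any Poisson problem as its input. This allows us to identify the large-market guarantee for every set of shares.

Let $\rho^{\rm free}_\varepsilon(S)$ be the infimum, over $\varepsilon$-small markets with shares in $S$, of the optimal payoff divided by $\mathrm{OPT}$. Define $\rho^{\rm rand}_\varepsilon(S)$ in the same way for random-order strategies.

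**Theorem 2.** *For every nonempty $S\subseteq(0,1]$ and every $\varepsilon\in(0,1)$,*
$$(1-\varepsilon)^2\gamma(S)\le\rho^{\rm rand}_\varepsilon(S)\le\rho^{\rm free}_\varepsilon(S)\le\gamma(S).$$

As $\varepsilon\to0$, both guarantees converge to $\gamma(S)$. When $S=\{1\}$, the links impose no constraint of their own. The Poisson problem is then an ordinary stopping problem, whose sharp constant is $\Gamma^*$ (Allaart, 2007). In large markets, the failure in Theorem 1 is therefore caused by link capacities, and two different shares suffice to produce it.

## 5 Conclusion

For one item, the freedom to choose the order fully compensates for differences among the value distributions. We have shown that it does not do so on polymatroids, and that in large supply networks it adds nothing in the worst case. In particular, any proof of the constant $\Gamma^*$ for matroids must use a property that polymatroids lack.

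The exact constant for networks remains open. For large markets, Theorem 2 reduces it to the one-supplier quantity $\gamma((0,1])$, which lies in $[0.635,0.728)$. We also do not know whether general polymatroids are harder than networks.

## Appendix A: Proof of Theorem 1

For a Poisson problem, write $\bar\lambda=\sum_a\lambda_a$ and $\bar v=\max_av_a$, and let $T_aU=U+H_aU$. The main step is the following reduction, which we prove in Subsection A.1.

**Theorem A.1.** *Fix a Poisson problem with sizes in $S$, and let $\varepsilon\in(0,1)$ and $\delta>0$. There is an $\varepsilon$-small market with shares in $S$ in which every strategy earns at most $(V_1(1)/P+\delta)\,\mathrm{OPT}$.*

We first record some standard facts about the Bellman equation.

**Lemma 1.** *Equation (2) has a unique solution in $C[0,1]$. Each $V_s$ is nondecreasing and concave, with $V_s(0)=0$ and $0\le H_aV_s\le\bar v$.*

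*Proof.* Each $H_a$ maps $C[0,1]$ to itself and is 2-Lipschitz in the supremum norm. Hence (2) has a unique solution, which is the limit of its Euler approximations.

The nondecreasing concave functions that vanish at zero form a closed convex set. The map $T_a$ preserves this set, because it is the sup-convolution with $q\mapsto v_aq$ on $[0,d_a]$. So does the Euler step $U\mapsto(1-\eta\bar\lambda)U+\eta\sum_a\lambda_aT_aU$ when $\eta\bar\lambda\le1$. The bounds on $H_aV_s$ follow from the choice $q=0$ and from monotonicity. ∎

The next lemma supplies the input to Theorem A.1.

**Lemma 2.** *For all sufficiently large $r$, we have $\gamma(\{1/r,1\})<0.728$.*

*Proof.* Let $\alpha=0.85$, $\beta=1.925$ and $\mu=1/7$, and consider three types.

| Type | Rate | Value | Size |
|---|---|---|---|
| rare | $1/r$ | $r$ | $1$ |
| bulk | $\mu$ | $\beta$ | $1$ |
| retail | $r$ | $\alpha$ | $1/r$ |

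Total retail demand converges to 1 in probability as $r\to\infty$. Integrating over value levels gives
$$P\longrightarrow 1+\beta(1-e^{-\mu})+\alpha e^{-\mu}>1.9931.$$

We bound $V$ by a supersolution. Put $w=\beta+1/\mu=8.925$, $g(s)=w(1-e^{-\mu s})$ and $\tau=7\ln(21/19)<1$, so that $g(\tau)=\alpha$. Define
$$W_s(y)=y\,g(s)+\int_0^{\min\{y,s,\tau\}}e^{-\mu(s-u)}\big(\alpha-g(u)\big)\,du.$$
For $y>0$, its left derivative in $y$ is
$$p_s(y)=\begin{cases}w-(w-\alpha)e^{-\mu(s-y)}&\text{if }y\le\min\{s,\tau\},\\ g(s)&\text{otherwise.}\end{cases}$$
The first expression decreases in $y$ and is at least $\max\{\alpha,g(s)\}$ on its domain. Thus $W_s$ is nondecreasing and concave. Moreover, $p_s\le w-(w-\alpha)e^{-\mu}\le\beta$, because $7e^{1/7}<8.075=w-\alpha$.

These properties bound the three terms of $\sum_a\lambda_aH_aW_s(y)$:

- The rare type contributes at most $y$, by monotonicity.
- The bulk type contributes $\mu(\beta y-W_s(y))$, since $p_s\le\beta$ and $W_s(0)=0$.
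- The retail type contributes at most $(\alpha-p_s(y))^+$, by concavity. This equals $\alpha-g(s)$ if $s<\min\{y,\tau\}$, and zero otherwise.

For fixed $y>0$, the function $s\mapsto W_s(y)$ is Lipschitz, and for $s\ne\min\{y,\tau\}$ its derivative is the sum of these three bounds. Hence $\partial_sW_s\ge\sum_a\lambda_aH_aW_s$. At $y=0$, both sides vanish.

Let $\Delta(s)=\max_y(V_s(y)-W_s(y))^+$. Since $T_aV_u-T_aW_u\le\Delta(u)$,
$$e^{\bar\lambda s}\big(V_s(y)-W_s(y)\big)\le\int_0^se^{\bar\lambda u}\sum_a\lambda_a(T_aV_u-T_aW_u)(y)\,du\le\bar\lambda\int_0^se^{\bar\lambda u}\Delta(u)\,du.$$
Grönwall's inequality gives $\Delta=0$. Using $e^{-\mu}=0.8668778\ldots$ and $\tau=0.700584\ldots$, we obtain
$$V_1(1)\le W_1(1)=w(1-e^{-\mu})+e^{-\mu}(w\tau-\alpha/\mu)<1.4506.$$
Finally, $1.4506/1.9931<0.7279$. ∎

The lower bound is proved one supplier at a time.

**Lemma 3.** *In every market with one supplier, some random-order strategy earns at least $0.635\cdot\mathrm{OPT}$.*

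*Proof.* Normalize the stock and $\mathrm{OPT}$ to 1, and write $d_i$ for the shares. Let $D(x)=\sum_{i:X_i>x}d_i$, and define
$$m(x)=\mathbb ED(x),\qquad\varphi(x)=\mathbb E\min\{1,D(x)\},\qquad G(x)=\int_x^\infty m=\sum_id_i\,\mathbb E(X_i-x)^+.$$
Both $m$ and $\varphi$ are nonincreasing, and $\varphi\le\min\{1,m\}$. By (1),
$$G(x)\ge1-\int_0^x\varphi\ge1-x.\tag{3}$$

Represent the random order by independent uniform arrival times $t_i\in[0,1]$, whose order statistics the seller generates herself. Fix a continuously differentiable threshold $h$. Give buyer $i$ as much as possible if $X_i>h(t_i)$, and nothing otherwise. The stock remaining at time $t$ is
$$Y_t=\Big(1-\sum_{i:\,t_i\le t,\ X_i>h(t_i)}d_i\Big)^+.$$
Let $R(t)=\mathbb EY_t$, and split each value into $h(t_i)$ and $X_i-h(t_i)$.

The first parts contribute $\mathbb E\int h\,(-dY)=h(0)-h(1)R(1)+\int_0^1Rh'$. For the second parts, let $Y^{-i}_t\ge Y_t$ be the stock computed without buyer $i$. It is independent of $(X_i,t_i)$. If buyer $i$ is served, his quantity is $\min\{d_i,Y^{-i}_{t_i}\}\ge d_iY^{-i}_{t_i}$. The payoff is therefore at least
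$$h(0)-h(1)R(1)+\int_0^1R(t)\big[G(h(t))+h'(t)\big]\,dt.\tag{4}$$

If $h$ solves $h'=-G(h)$ with $h(1)=0$, then (4) equals $h(0)$. We have $h(0)\ge0.635$ whenever $J=\int_0^{0.635}dx/G(x)\le1$. There are three cases.

*Case 1: $m(0.4)\ge1.1$.* Then $G(x)\ge0.6+1.1(0.4-x)$ for $x\le0.4$. Together with (3), this gives
$$J\le\frac1{1.1}\ln\frac{1.04}{0.6}+\ln\frac{0.6}{0.365}<0.998.$$

*Case 2: $\varphi(0.4)\le0.92$.* Then (3) gives $G(x)\ge0.6-0.92(x-0.4)$ for $x\ge0.4$, so
$$J\le\ln\frac1{0.6}+\frac1{0.92}\ln\frac{0.6}{0.3838}<0.997.$$

*Case 3: neither holds.* Use the constant threshold $h=0.4$. Then $1-R(1)=\varphi(0.4)>0.92$ and $R(t)\ge1-1.1t$. Hence (4) is at least $0.4\cdot0.92+0.6\cdot0.45=0.638$. ∎

*Proof of Theorem 1.* For part (i), apply Lemma 3 to every supplier with the same arrival times, and add the flows. The claim follows from (1). For part (ii), apply Theorem A.1 to the problem in Lemma 2 with a sufficiently small $\delta$. ∎

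### A.1 Proof of Theorem A.1

Take positive integers $L$, $K$, $B\ge2$ and $M$, where $M$ is a multiple of $L$ and $M\ge K\bar\lambda/\varepsilon$. For $k=1,\dots,K$, layer $k$ consists of $n_k=B^{2(K-k)}$ suppliers, each with stock $c_k=B^k$. Its total stock is $n_kc_k=B^{2K-k}$.

Let $\Omega_k=\{1,\dots,n_k\}\times A$, and let the set of buyers be
$$N=\Omega_1\times\dots\times\Omega_K\times\{1,\dots,M\}.$$
Write $(j_k(i),a_k(i))$ for the $k$-th coordinate of buyer $i$. In layer $k$, this buyer is linked only to supplier $j_k(i)$, with share $d_{a_k(i)}$. We call the buyers with a given $k$-th coordinate a *$k$-group*. Each $k$-group has $m_k=|N|/|\Omega_k|$ members, and $m_k$ is a multiple of $M$.

Let $\xi_{ik}$ be independent Bernoulli variables with means $\lambda_{a_k(i)}/m_k$, and set
$$X_i=\sum_{k=1}^K\frac{v_{a_k(i)}\,\xi_{ik}}{n_kc_k}.$$
The values are independent, and $\Pr(X_i>0)\le K\bar\lambda/M\le\varepsilon$. Call buyer $i$ *$k$-active* if $\xi_{ik}=1$. The set $E_k$ of $k$-active buyers satisfies $\mathbb E|E_k|=n_k\bar\lambda$.

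Fix a strategy. We let the history include the seller's random seed and the vectors $(\xi_{ik})_k$ of all buyers approached so far. The next buyer is determined by the history, and conditional on the history, his vector has its original law. The payoff is $\sum_k\mathbb E\Pi_k$, where
$$\Pi_k=\frac1{n_kc_k}\sum_{i\in E_k}v_{a_k(i)}z_i.$$

We first show that rerouting between layers gains little. For each layer $k$, define *shadow sales* $y_{ik}$ in the order in which the buyers are approached. If $i\notin E_k$, let $y_{ik}=0$. If $i\in E_k$, let $y_{ik}$ be the minimum of $z_i$, the capacity $c_kd_{a_k(i)}$, and the stock of supplier $j_k(i)$ left by earlier shadow sales. Define $\widehat\Pi_k$ like $\Pi_k$, with $y_{ik}$ in place of $z_i$.

**Lemma 4.** *For every $k$, we have $\mathbb E\Pi_k\le\mathbb E\widehat\Pi_k+\bar v(1+\bar\lambda)/(B-1)$.*

*Proof.* Take flows that implement $z$, and let $z_i^l$ be the flow to buyer $i$ from layer $l$. The shadow sales of a supplier in layer $k$ total
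$$\min\Big\{c_k,\ \sum_i\min\{z_i,c_kd_{a_k(i)}\}\Big\},$$
where the sum runs over its $k$-active buyers. This is at least its actual flow to those buyers. Consequently,
$$\sum_{i\in E_k}(z_i-y_{ik})\le\sum_{l\ne k}\sum_{i\in E_k}z_i^l\le\sum_{l>k}n_lc_l+|E_k|\sum_{l<k}c_l.$$
Each term on the left is nonnegative. Multiply by $\bar v/(n_kc_k)$, take expectations, and sum the two geometric series. ∎

Next, divide the order into $L$ consecutive *phases* of $|N|/L$ buyers each. Call a buyer *$k$-regular* if he is among the first $m_k/L$ members of his $k$-group to be approached in his phase. This is known before his value is observed. Write $\widehat\Pi_k=\Pi_k^{\rm reg}+\Pi_k^{\rm irr}$ for the contributions of the $k$-regular buyers and of the others.

The following lemma is where the seller loses control of the order.

**Lemma 5.** $\sum_k\mathbb E\Pi_k^{\rm irr}\le\bar v\bar\lambda|A|\sqrt{KL}$.

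*Proof.* Fix any realized order, and give $N$ the uniform probability measure. Let $\chi_\ell$ be the indicator of phase $\ell$, and let $\pi_{k\ell}$ be its conditional expectation given the $k$-th coordinate. Thus $\pi_{k\ell}(j,a)$ is the fraction of the $k$-group $(j,a)$ that is approached in phase $\ell$.

The coordinates are independent, so the spaces of mean-zero functions of different coordinates are orthogonal. The projection of $\chi_\ell-1/L$ onto the $k$-th such space is $\pi_{k\ell}-1/L$. By Bessel's inequality,
$$\sum_k\|\pi_{k\ell}-1/L\|_2^2\le\|\chi_\ell-1/L\|_2^2\le1/L.$$
Summing over $\ell$ and applying the Cauchy–Schwarz inequality gives
$$\sum_{k,\ell}\|\pi_{k\ell}-1/L\|_1\le\sqrt{KL}.\tag{5}$$
This holds for every order, however it was chosen.

In phase $\ell$, the $k$-group $(j,a)$ has $m_k(\pi_{k\ell}(j,a)-1/L)^+$ members who are not $k$-regular. Conditional on the history before he is approached, each is $k$-active with probability $\lambda_a/m_k$. In that event, he contributes at most $\bar v/n_k$. Hence
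$$\mathbb E\Pi_k^{\rm irr}\le\frac{\bar v}{n_k}\,\mathbb E\sum_{j,a,\ell}\lambda_a\big(\pi_{k\ell}(j,a)-1/L\big)^+\le\bar v\bar\lambda|A|\,\mathbb E\sum_\ell\|\pi_{k\ell}-1/L\|_1.$$
Now apply (5). ∎

The regular buyers arrive evenly enough for the Poisson value to bound their contribution.

**Lemma 6.** *For every $k$, we have $\mathbb E\Pi_k^{\rm reg}\le V_1(1)+2\bar v\bar\lambda^2/L$.*

*Proof.* Fix a supplier in layer $k$, and consider only its $k$-regular buyers. Let $q_i=y_{ik}/c_k$. Let $Z_\ell$ be the sum of $v_{a_k(i)}q_i$ over phase $\ell$, and let $Y_\ell$ be one minus the sum of $q_i$ over the first $\ell$ phases. Each $q_i$ is at most the buyer's share and at most one minus the sum of the earlier $q$'s. Put $U_\ell=V_{1-\ell/L}$.

Condition on the history at the start of phase $\ell$. The phase contains at most $m_k/L$ of these buyers of each type. So an active buyer of type $a$ appears with probability at most $\lambda_a/L$. Applying the same bound again after the first active buyer, the expected number of later active buyers in the phase is at most $(\bar\lambda/L)^2$.

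Track the accumulated payoff plus $U_\ell$ of the remaining stock. The first active buyer, if of type $a$, raises this sum by at most $H_aU_\ell(Y_{\ell-1})$, which is nonnegative. Each later one raises it by at most $\bar v$. Therefore,
$$\mathbb E\big[Z_\ell+U_\ell(Y_\ell)\big]\le\mathbb E\Big[U_\ell(Y_{\ell-1})+\frac1L\sum_a\lambda_aH_aU_\ell(Y_{\ell-1})\Big]+\frac{\bar v\bar\lambda^2}{L^2}.$$
By Lemma 1, $\|\partial_sV_s\|_\infty\le\bar v\bar\lambda$. Since each $H_a$ is 2-Lipschitz, integrating (2) over an interval of length $1/L$ gives
$$U_\ell+\frac1L\sum_a\lambda_aH_aU_\ell\le U_{\ell-1}+\frac{\bar v\bar\lambda^2}{L^2}.$$
Combining the two inequalities and summing over $\ell$ yields $\mathbb E\sum_\ell Z_\ell\le V_1(1)+2\bar v\bar\lambda^2/L$. Finally, $\Pi_k^{\rm reg}$ is the average of $\sum_\ell Z_\ell$ over the $n_k$ suppliers. ∎

*Proof of Theorem A.1.* By Lemmas 4, 5 and 6, every strategy earns at most
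$$K\Big(V_1(1)+\frac{2\bar v\bar\lambda^2}{L}+\bar v\bar\lambda|A|\sqrt{\frac LK}+\frac{\bar v(1+\bar\lambda)}{B-1}\Big).$$

The prophet can let each supplier in layer $k$ serve only its $k$-active buyers. Such a buyer of type $a$ has value at least $v_a/(n_kc_k)$. Their numbers are independent across types and binomial with parameters $(m_k,\lambda_a/m_k)$. These numbers can be coupled with Poisson variables of means $\lambda_a$ so that all agree except with probability at most $\sum_a\lambda_a^2/m_k\le\bar\lambda^2/M$. Thus
$$\mathrm{OPT}\ge K\big(P-\bar v\bar\lambda^2/M\big).$$
Choosing $L$ and $B$ large, then $K$, and then $M$ proves the theorem. ∎

## Appendix B: Proof of Proposition 1

We turn values into virtual values, as in Correa, Foncea, Pizarro and Verdugo (2019). Take a market from Theorem 1(ii). Write $X_i=x_i(u_i)$, where the $u_i$ are independent and uniform on $(0,1)$ and each $x_i$ is a nonincreasing step function. Give buyer $i$ the private valuation
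$$w_i(u_i)=\frac1{u_i}\int_0^{u_i}x_i(u)\,du.$$
This function is constant on the first step of $x_i$ and strictly decreasing afterwards. Hence $X_i$ is a nondecreasing function of the valuation. The revenue curve $u\mapsto uw_i(u)$ is concave, with derivative $x_i$.

We use the marginal revenue formula (Myerson, 1981; Bulow and Roberts, 1989). It states that an incentive compatible and individually rational mechanism earns at most $\mathbb E\sum_ix_i(u_i)z_i$. It also states that any allocation in which each $z_i$ is nondecreasing in buyer $i$'s valuation attains this amount with suitable payments.

The prophet's greedy allocation with a fixed tie-breaking rule is monotone in this sense. The optimal revenue is therefore $\mathrm{OPT}$. A sequential mechanism, on the other hand, induces a strategy: after observing $X_i$, draw $u_i$ from its conditional law and report $w_i(u_i)$ to the mechanism. By Theorem 1(ii), its revenue is less than $0.728\cdot\mathrm{OPT}$. ∎

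## Appendix C: Proof of Theorem 2

The last inequality is Theorem A.1, and the middle one is immediate. By (1), it suffices to prove the first for one supplier with stock 1 and shares $d_i\in S$.

Let $p_i=\Pr(X_i>0)\le\varepsilon$. Form a Poisson problem with a type $a=(i,v)$ for each buyer $i$ and each positive value $v$ in his support. This type has rate $\Pr(X_i=v)$, value $v$ and size $d_i$.

**Lemma 7.** $P\ge(1-\varepsilon)\mathrm{OPT}$.

*Proof.* Fix $x>0$, and let $Q_i=\Pr(X_i>x)$. Buyer $i$ places a Poisson order of value above $x$ with probability $1-e^{-Q_i}\ge(1-\varepsilon)Q_i$. So Poisson demand above $x$ stochastically dominates the demand obtained from $\{i:X_i>x\}$ by keeping each member independently with probability $1-\varepsilon$.

For a fixed set $I$, choose numbers $d_i'\in[0,d_i]$ that sum to $\min\{1,\sum_{i\in I}d_i\}$. After thinning, the capped demand is at least the sum of the surviving $d_i'$. Its expectation therefore falls by a factor of at most $1-\varepsilon$. Integrating over $x$ proves the claim. ∎

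**Lemma 8.** *Some random-order strategy earns at least $(1-\varepsilon)V_1(1)$.*

*Proof.* We use an optimal policy based on protection levels, as is standard in revenue management (Talluri and van Ryzin, 2004). Let $b_a(t)$ be the smallest maximizer of $V_{1-t}(y)-v_ay$ over $y\in[0,1]$. By concavity,
$$q_a(y,t)=\min\big\{d_a,(y-b_a(t))^+\big\}$$
attains the maximum in $H_aV_{1-t}(y)$. Let $Y_t$ be the stock under this policy. By (2), the accumulated payoff plus $V_{1-t}(Y_t)$ is a martingale. Hence
$$V_1(1)=\sum_a\lambda_av_a\int_0^1\mathbb E\,q_a(Y_{t-},t)\,dt.\tag{6}$$
Both $q_a(y,t)$ and $y-q_a(y,t)$ are nondecreasing in $y$. Deleting orders can therefore only raise the stock at all later times.

The seller simulates the Poisson problem using uniform arrival times. If buyer $i$ arrives at time $t$ with value $v>0$, she records it as his first order with probability $e^{-p_it}$. This event has density $\Pr(X_i=v)e^{-p_it}$, exactly as in the Poisson problem. After a first order, she generates his later orders as fictitious Poisson arrivals. She runs the policy on the simulated stock and delivers only the quantities assigned to first orders. These deliveries are feasible.

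Let $F_{it}$ be the event that buyer $i$ has an order before time $t$, so that $\Pr(F_{it})\le\varepsilon$. The orders of the other buyers are independent of $F_{it}$. By the monotonicity above, the conditional mean of $q_a(Y_{t-},t)$ is no larger on $F_{it}$ than on its complement. Thus, for $a=(i,v)$,
$$\mathbb E\big[q_a(Y_{t-},t)\mathbf 1_{F_{it}}\big]\le\varepsilon\,\mathbb E\,q_a(Y_{t-},t).$$
Fictitious orders therefore account for at most a fraction $\varepsilon$ of (6). ∎

*Proof of Theorem 2.* By Lemmas 7 and 8, the seller earns at least
$$(1-\varepsilon)V_1(1)\ge(1-\varepsilon)\gamma(S)P\ge(1-\varepsilon)^2\gamma(S)\,\mathrm{OPT}.$$
This is the first inequality of the theorem. ∎
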